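\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\Perf}[1]{\mathcal A_{#1}^{\mathrm{Perf}}}
\newcommand{\Sat}[1]{\mathcal A_{#1}^{\mathrm{Sat}}}
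\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Stable intersection cohomology of the perfect cone compactification]{The stable intersection cohomology of the perfect cone compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the intersection cohomology of the perfect cone compactification of $\A_g$ is independent of $g$ in degrees $k<2g-2$, and we compute it from a $1$-category of cones. This answers a question of Grushevsky--Hulek--Tommasi, in about twice the range for which it was posed. As consequences, we show that the identification with homology proposed in that question fails in every even stable degree $k\geq 14$, and that the even stable Betti numbers grow like $\exp(\Theta(k^2\log k))$.
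\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Background.}
Let $\A_g$ be the moduli space of principally polarised complex abelian varieties of dimension $g$. By a theorem of Borel, its rational cohomology agrees in degrees $k<g$ with the polynomial algebra
\[
R=\Q[\lambda_1,\lambda_3,\lambda_5,\ldots],\qquad \deg\lambda_i=2i,
\]
on the odd Chern classes of the Hodge bundle (\cite{Bor74,Bor81}). Charney and Lee proved a stability theorem for the Satake compactification $\Sat g$ (\cite{CL83}). Among the toroidal compactifications, the \textit{perfect cone compactification} $\Perf g$ has a distinguished place: it is the canonical model of $\A_g$ for $g\geq 12$ (\cite{SB06}).

\medskip

For $g\geq4$, the stack $\Perf g$ is singular in codimension $10$ (\cite{DHS15}), so it is natural to study its intersection cohomology. Grushevsky, Hulek and Tommasi showed that the homology $H_{g(g+1)-k}(\Perf g)$ is independent of $g$ for $k<g$, and that the natural map
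\begin{equation}\label{comparison}
\IH^k(\Perf g)\longrightarrow H_{g(g+1)-k}(\Perf g)
\end{equation}
is surjective in this range. They asked whether the intersection cohomology stabilises, and more specifically whether \eqref{comparison} is an isomorphism for all $k<g$ (\cite[Question 1.3]{GHT18}). For $k\leq 10$ this follows from the codimension of the singular locus, and we know of no earlier answer beyond that degree. Related work treats genus $g\leq 4$ (\cite{GH17}), rationally smooth partial compactifications (\cite{GHT18b}), and the Galois representations in the low degree cohomology of nonsingular toroidal compactifications (\cite{CPT26}). See \cite{HT18} for a survey.

\medskip

Our description of the strata has a parallel in Ørsnes Jansen's work on the reductive Borel--Serre compactification (\cite{OJ}). There, the exit paths of a compactification are encoded by a $1$-category built from a group acting on a poset together with a \textit{link subgroup} for each stratum, and constructible complexes become algebraic data on this category. For $\Perf g$, the poset consists of cones and the link subgroups are their lattices. The intersection complex then splits the problem in two. Its local cohomology depends only on the cones, whereas the genus enters only through the automorphism groups of the category.

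\medskip

\textbf{Main results.}
For a perfect cone $\sigma$, let $G(\sigma)$ be its finite automorphism group. Let $S_\sigma$ be the algebra of polynomial functions on its span, with linear functions in degree $2$. Let $C_\sigma$ be the compactly supported intersection cohomology of the affine toric variety of $\sigma$. Set
\[
I=R\otimes\bigoplus_{\sigma}\,(S_\sigma\otimes C_\sigma)^{G(\sigma)},
\]
where $\sigma$ runs through the isomorphism classes of perfect cones of all ranks, including the zero cone. This graded vector space is finite dimensional in each degree and vanishes in odd degrees.

\begin{announce}{Theorem \ref{main}}
For $k<2g-2$, the restriction map $\IH^k(\Perf{g+1})\to\IH^k(\Perf g)$ is an isomorphism, and both groups are isomorphic to $I^k$.
\end{announce}

The bound $2g-2$ cannot be raised in general (Proposition \ref{sharp} and Remark \ref{genus six}). The same argument extends the homological stability theorem of \cite{GHT18} from $k<g$ to $k<2g-2$. The more specific half of the question, on the other hand, has a negative answer.

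\begin{announce}{Corollary \ref{negative}}
Let $k<2g-2$. The map \eqref{comparison} is surjective. It is an isomorphism if $k$ is odd or $k\leq10$, and it is not injective if $k\geq14$ is even.
\end{announce}

In particular, it fails to be an isomorphism in degree $14<g$ for every $g\geq15$. We also express $I$ as a limit over the category of perfect cones (Corollary \ref{limit}). The first even stable Betti numbers are $1,2,4,9,18,38$ (\cite[Theorem 1.6]{GHT18}), but their eventual growth is much faster than these values suggest.

\begin{announce}{Corollary \ref{growth}}
As $d\to\infty$, we have $\log\dim I^{2d}=\Theta(d^2\log d)$.
\end{announce}

\textbf{Calculational tools.}
We reduce the contribution of the stratum of a cone $\sigma$ of rank $r$ to the cohomology of its automorphism group in a category $\mathscr C_g$, with coefficients in $C_\sigma$. The category is an instance of the construction in \cite[\S 6]{OJ}. Categories of this kind were used by Chen--Looijenga to describe homotopy types of toroidal compactifications (\cite{CL21}). Working one stratum at a time, and computing the stable cohomology of a stratum by invariant theory, are ideas we take from \cite{GHT18}.

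\medskip

Two estimates give the range. The automorphism group has stable cohomology in degrees below $2(g-r)-2$. This rests on a theorem of Taïbi about the Satake compactification (\cite[Appendix]{HT18}), see Appendix \ref{appendix}. The coefficients $C_\sigma$ vanish in degrees below $2r$, which is special to cones spanned by tensors of rank one and does not follow from the support axioms. The two bounds add up to $2g-2$ for every $r$.

\medskip

\textbf{Further work.}
We do not decide whether \eqref{comparison} is injective in the single degree $k=12$. Remark \ref{twelve} reduces this to a finite computation in rank at most $6$.

\medskip

\textbf{Notation and conventions.}
All (co)homology has rational coefficients unless others are displayed. We regard $\A_g$ and $\Perf g$ as orbifolds, which does not affect these groups. On a variety or orbifold of dimension $n$, we normalise the middle perversity intersection complex $\IC$ to be $\Q$ in degree $0$ on the smooth locus. We write $\D$ for the dualising complex shifted in the same way, so that $H^k(-;\D)$ is Borel--Moore homology in degree $2n-k$. The map \eqref{comparison} is induced by the canonical morphism $\IC\to\D$. For a lattice $E$, we write $\Sym^2E$ for the symmetric tensors in $E\otimes E$.

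\section{Cones and local intersection cohomology}\label{cones}

We recall the perfect cones and the intersection cohomology of affine toric varieties. We then prove the vanishing result behind the stable range, and examine the cone responsible for the failure of \eqref{comparison}.

\subsection{Perfect cones}

\begin{definition}
A \textit{perfect cone} is a pair $(E,\sigma)$, usually written $\sigma$, of the following kind. Here $E$ is a lattice of finite rank, possibly zero, and $\sigma\subseteq\Sym^2E_\R$ is spanned by the tensors $v\otimes v$, where $v$ runs through the minimal vectors of some positive definite form on $E$. We require these vectors to span $E_\R$. We set $\rk\sigma=\rk E$ and let $G(\sigma)\leq\GL(E)$ be the stabiliser of $\sigma$. We write $\spn\sigma$ for the rational span of $\sigma$, and $Z_\sigma=\spn\sigma\cap\Sym^2E$.
\end{definition}

We use the following classical facts (see \cite{Mar03,AMRT}). The perfect cones carried by the primitive sublattices of a given lattice $E$ form a fan, with finitely many $\GL(E)$-orbits. The groups $G(\sigma)$ are finite. A cone of rank $r$ has at most $2^r-1$ rays. Its interior points are tensors of rank $r$, so $\dim\sigma\geq r$.

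\medskip

Let $\mathscr P$ be the category of perfect cones. A morphism $(E',\tau)\to(E,\sigma)$ is an embedding of $E'$ as a primitive sublattice of $E$ which takes $\tau$ onto a face of $\sigma$.

\subsection{Local intersection cohomology}

Let $T_\sigma=\spn\sigma_\C/Z_\sigma$, and let $U_\sigma$ be the affine $T_\sigma$-toric variety of $\sigma$. It has dimension $\dim\sigma$ and a unique fixed point $o$. Since $U_\sigma$ is a cone with apex $o$, we have
\[
C_\sigma=\IH_c^*(U_\sigma)=H^*_{\{o\}}(U_\sigma;\IC).
\]
This is a graded representation of $G(\sigma)$.

\begin{lemma}\label{basic}
Let $d=\dim\sigma$.
\begin{enumerate}
\item $C_\sigma$ is concentrated in even degrees $j\leq 2d$, and in degrees $j>d$ if $d>0$. The representation $C_\sigma^{2d}$ is trivial of dimension one.
\item If $\sigma$ is simplicial, then $C_\sigma=C_\sigma^{2d}$.
\item The map $C_\sigma\to H^*_{\{o\}}(U_\sigma;\D)$ is the projection onto $C_\sigma^{2d}$.
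\end{enumerate}
\end{lemma}
\begin{proof}
Verdier duality identifies $C_\sigma^j$ with the dual of the stalk $\mathcal H^{2d-j}(\IC)_o$. This is equivariant, since $G(\sigma)$ acts holomorphically. The stalk is $\Q$ in degree $0$ as $U_\sigma$ is normal. It vanishes in degrees $\geq d$ when $d>0$ by the support axiom, and it vanishes in odd degrees by \cite{Fie91,DL91}. Simplicial toric varieties are rational homology manifolds, which gives (ii). The map in (iii) is dual to the map induced on stalks by $\Q\to\IC$.
\end{proof}

\begin{lemma}\label{rank}
If $\sigma$ has rank $r$ and dimension $d$, then $C_\sigma^j=0$ for $j<2r$. Moreover, $\dim C_\sigma\leq 2^{(r+1)d}$.
\end{lemma}
\begin{proof}
Choose a simplicial subdivision of $\sigma$ with no new rays, and let $\pi\colon U'\to U_\sigma$ be the corresponding proper birational map. The variety $U'$ is a rational homology manifold, so by the decomposition theorem (\cite{BBD}), $\IC$ is a direct summand of $R\pi_*\Q$. Hence $C_\sigma$ is a direct summand of $H^*_{\pi^{-1}(o)}(U')$.

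The fibre $\pi^{-1}(o)$ is the union of the orbits of those cones $\tau$ of the subdivision which meet the interior of $\sigma$. Such a $\tau$ contains a tensor of rank $r$, and every element of $\tau$ is a sum of at most $\dim\tau$ tensors of rank one. Thus $\dim\tau\geq r$. The orbit of $\tau$ is a torus of codimension $\dim\tau$, so the cohomology supported along it is its ordinary cohomology shifted up by $2\dim\tau\geq2r$. This proves the vanishing. Each orbit contributes dimension at most $2^d$, and the subdivision has at most $(2^r)^d$ cones.
\end{proof}

\begin{lemma}\label{D4}
Let $\sigma$ be the perfect cone of the root lattice $D_4$. Then $\dim\sigma=10$ and $(C^{14}_\sigma)^{G(\sigma)}\neq0$.
\end{lemma}
\begin{proof}
The twelve pairs of roots $\pm v$ fall into three orthogonal frames of four pairs each. The sum of the tensors $v\otimes v$ over a frame is the same tensor $\rho$ for all three frames. The twelve tensors span $\Sym^2\Q^4$, which has dimension $10$, so there are no further relations. Linear functions on $\spn\sigma$ are therefore the functions on the twelve generators having equal sums over the three frames.

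It follows that a set of generators is the generating set of a proper face if and only if it contains no complete frame, and that all proper faces are simplicial. In particular, $U_\sigma-\{o\}$ is a rational homology manifold, and $G(\sigma)$ permutes the frames.

Let $P$ be the quotient of $U_\sigma-\{o\}$ by the one-parameter subgroup in the direction of $\rho$. It is a complete simplicial toric variety whose fan is the projection of $\partial\sigma$. By \cite{Dan78}, $H^*(P)$ is generated by twelve classes $t_v$ of degree $2$, permuted by $G(\sigma)$. The relations say that the product over each frame vanishes, and that $\sum f(v\otimes v)\,t_v=0$ for each linear function $f$ with $f(\rho)=0$. The latter identify the classes within a frame, so
\[
H^*(P)=\Q[x,y,z]/(x^4,y^4,z^4),
\]
and $G(\sigma)$ acts by permuting $x,y,z$. Up to a non-zero scalar, the Euler class of $U_\sigma-\{o\}\to P$ is $\sum f(v\otimes v)\,t_v$ for any $f$ with $f(\rho)\neq0$. Taking $f$ equal to $1$ on every generator gives $4(x+y+z)$.

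By the Gysin sequence, $H^6(U_\sigma-\{o\})$ is the space of cubic forms in the ring $\Q[x,y,z]/(x+y+z)$. It contains the non-zero invariant $xyz$. As $6<10$, this group is the stalk $\mathcal H^6(\IC)_o$, which is dual to $C_\sigma^{14}$.
\end{proof}

\section{Calculational tools}\label{tools}

In this section we attach a category $\mathscr C_g$ to $\Perf g$. We express the contribution of each stratum to intersection cohomology in terms of its automorphism groups, and we compute the cohomology of these groups in a range.

\subsection{Cones, link subgroups and strata}

Let $H=\Z^{2g}$ be the standard symplectic lattice and $\Gamma=\Sp(H)$. For a primitive isotropic sublattice $E\subset H$, the symplectic form turns $N\in\Sym^2E$ into an endomorphism of $H$ with square zero. We view $\Sym^2E$ as a subgroup of $\Gamma$ via $N\mapsto1+N$.

Let $\mathscr S_g$ be the poset of perfect cones carried by such sublattices. The group $\Gamma$ acts transitively on the primitive isotropic sublattices of a given rank, and the stabiliser of $E$ surjects onto $\GL(E)$. So the $\Gamma$-orbits in $\mathscr S_g$ are the isomorphism classes of perfect cones of rank at most $g$. We take $Z_\sigma\leq\Gamma$ as the link subgroup of $\sigma$.

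\begin{definition}
The category $\mathscr C_g$ has objects the elements of $\mathscr S_g$ and hom-sets
\[
\mathscr C_g(\sigma,\tau)=\{\gamma\in\Gamma\mid\tau\text{ is a face of }\gamma\sigma\}/Z_\sigma,
\]
with composition induced by the product in $\Gamma$. The automorphism group of $\sigma$ is $A_\sigma=\Gamma_\sigma/Z_\sigma$, where $\Gamma_\sigma$ is the stabiliser. We write $A^g_\sigma$ when the genus matters.
\end{definition}

Composition is well defined because $Z_\tau\leq Z_\sigma$ for a face $\tau$ of $\sigma$, and $\gamma Z_\sigma\gamma^{-1}=Z_{\gamma\sigma}$. Restricting $\gamma^{-1}$ to the lattice of $\tau$ defines a functor $\mathscr C_g\to\mathscr P^{\mathrm{op}}$. Let $\Pi_\sigma$ be the kernel of the resulting surjection $A_\sigma\to G(\sigma)$.

Suppose $(E,\sigma)$ has rank $r$, put $h=g-r$, and split $H=E\oplus E^\vee\oplus H'$ with $H'$ symplectic of rank $2h$. Then
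\begin{equation}\label{semidirect}
\Pi_\sigma=(W_E/Z_\sigma)\rtimes\Sp(H').
\end{equation}
Here $W_E$ is the group of integral points of the unipotent radical of the stabiliser of $E$. It is a central extension of $H'\otimes E$ by $\Sym^2E$, in which the commutator of $a\otimes e$ and $b\otimes f$ is $\pm\langle a,b\rangle(e\otimes f+f\otimes e)$.

\medskip

We now recall the local structure of $\Perf g$ (\cite[Chapter III]{AMRT}, \cite[Chapter IV]{FC90}). In coordinates adapted to the splitting, let $D_E$ be the space of symmetric matrices
\[
\begin{pmatrix}\tau'&z\\ z^t&w\end{pmatrix},\qquad \tau'\in\mathbb H_h,\quad z\in\C^h\otimes E,\quad w\in\Sym^2E_\C,
\]
where $\mathbb H_h$ is the Siegel upper half space. It contains $\mathbb H_g$, the action of $\Gamma_\sigma$ extends to it, and $\Sym^2E_\C$ acts by translating $w$. Set
\[
X_\sigma=D_E/\spn\sigma_\C,\qquad Y_\sigma=(D_E/Z_\sigma)\times^{T_\sigma}U_\sigma .
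\]
Then $X_\sigma$ is a contractible manifold, and $Y_\sigma\to X_\sigma$ is a trivial $A_\sigma$-equivariant bundle with fibre $U_\sigma$. (The trivialisation need not be equivariant.) The point $o$ gives a section $X_\sigma\subseteq Y_\sigma$.

The orbifold $\Perf g$ has one stratum $\beta_\sigma$, of codimension $\dim\sigma$, for each orbit in $\mathscr S_g$. The orbifold quotient by $A_\sigma$ of an invariant open neighbourhood of $X_\sigma$ in $Y_\sigma$ maps to $\Perf g$ by a local isomorphism. This map sends the subbundle belonging to a face $\tau$ into $\beta_\tau$, and it identifies $[X_\sigma/A_\sigma]$ with $\beta_\sigma$.

\begin{remark}
Thus $\beta_\sigma$ is a classifying orbifold for $A_\sigma$, and the piece of its link belonging to a proper face $\tau$ is a classifying space for the subgroup $Z_\sigma/Z_\tau\leq A_\tau$. These are the properties from which \cite[\S 3]{OJ} deduces that exit paths form a $1$-category with hom-sets as above. The theorems there concern spaces rather than orbifolds.
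\end{remark}

\subsection{Constructible complexes and group cohomology}

Taking the product with a fixed elliptic curve extends to a map $s\colon\Perf g\to\Perf{g+1}$ (\cite[\S 1]{GHT18}). It corresponds to the inclusion $H\subset H\oplus\Z^2$, which induces a functor $\mathscr C_g\to\mathscr C_{g+1}$ over $\mathscr P^{\mathrm{op}}$.

In the charts above, $s$ adds a fixed diagonal entry to $\tau'$ and a zero row to $z$, and leaves $w$ unchanged. Locally it is therefore the product of an embedding of complex manifolds with the identity of $U_\sigma$. For $F=\IC$ and $F=\D$, it follows that $s^*F\cong F$ canonically. It also follows that the base change map $s^*i_\sigma^!F\to i_\sigma^!s^*F$ is an isomorphism, where $i_\sigma$ is the inclusion of the stratum. The maps induced by $s$ are the restriction map on intersection cohomology and the Gysin map on homology.

Write $C_\sigma(\IC)=C_\sigma$ and $C_\sigma(\D)=C_\sigma^{2\dim\sigma}$.

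\begin{proposition}\label{spectral}
For $F=\IC$ or $F=\D$ and $\sigma\in\mathscr S_g$, there is a spectral sequence
\[
E_2^{pq}=\big(H^p(\Pi_\sigma)\otimes C^q_\sigma(F)\big)^{G(\sigma)}\ \Longrightarrow\ H^{p+q}(\beta_\sigma;i_\sigma^!F).
\]
On $E_2$, the morphism $\IC\to\D$ acts by the projection $C_\sigma(\IC)\to C_\sigma(\D)$, and $s^*$ acts by restriction along $\Pi_\sigma^g\to\Pi_\sigma^{g+1}$.
\end{proposition}
\begin{proof}
The functor $i_\sigma^!$ commutes with pullback along local isomorphisms, so we may compute it on $Y_\sigma\cong X_\sigma\times U_\sigma$. We obtain an $A_\sigma$-equivariant complex on $X_\sigma$ whose cohomology sheaves are constant with values $C^q_\sigma(F)$.

An element of $A_\sigma$ maps one fibre $U_\sigma$ to another by its image in $G(\sigma)$, followed by translation by an element of $T_\sigma$. As $T_\sigma$ is connected, the action on $C_\sigma(F)$ is through $G(\sigma)$. Since $X_\sigma$ is contractible, the hypercohomology spectral sequence has
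\[
E_2^{pq}=H^p(A_\sigma;C^q_\sigma(F)).
\]
This is the stated group because $G(\sigma)$ is finite. The last two assertions follow from Lemma \ref{basic}(iii) and the local form of $s$.
\end{proof}

\subsection{The cohomology of the automorphism groups}

The next result is the calculation of the stable cohomology of a stratum from \cite{GHT18}, in a larger range.

\begin{proposition}\label{automorphisms}
Let $\sigma\in\mathscr S_g$ have rank $r$ and let $j<2(g-r)-2$. Then $H^j(\Pi^g_\sigma)\cong(R\otimes S_\sigma)^j$ as representations of $G(\sigma)$, and the restriction map $H^j(\Pi^{g+1}_\sigma)\to H^j(\Pi^g_\sigma)$ is an isomorphism.
\end{proposition}
\begin{proof}
Put $h=g-r$. Let $M$ be the dual of $\Sym^2E_\Q$, and let $\sigma^\perp\subseteq M$ be the annihilator of $\spn\sigma$. By Nomizu's theorem (\cite{Nom54}), the cohomology of the torsion-free nilpotent group $W_E/Z_\sigma$ is naturally that of its Lie algebra. It is thus computed by the complex
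\[
\Lambda^*(H'_\Q\otimes E_\Q)^\vee\otimes\Lambda^*\sigma^\perp
\]
of algebraic representations of $\Sp_{2h}$. The differential is induced by the map $M\to\Lambda^2(H'_\Q\otimes E_\Q)^\vee$ dual to the commutator.

Place $M$ in degree $2$. By the first fundamental theorem of invariant theory, the resulting map
\begin{equation}\label{invariants}
\Sym^*M\longrightarrow\big(\Lambda^*(H'_\Q\otimes E_\Q)^\vee\big)^{\Sp_{2h}}
\end{equation}
is surjective. The space $\Sym^mM$ is the sum of the Schur modules $\mathbb S_\nu(E_\Q^\vee)$ over the partitions $\nu$ of $2m$ with even parts. By the Cauchy formula, the target in degree $2m$ is the sum over those $\nu$ which in addition have $\nu_1\leq2h$ (see \cite{How95}). Hence \eqref{invariants} is an isomorphism in degrees $\leq 2h+1$.

In these degrees the invariant subcomplex is the Koszul complex $\Sym^*M\otimes\Lambda^*\sigma^\perp$, whose cohomology is $\Sym^*(M/\sigma^\perp)=S_\sigma$. We conclude that
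\[
H^q(W_E/Z_\sigma)^{\Sp_{2h}}=S_\sigma^q\qquad\text{for }q\leq2h,
\]
compatibly with $G(\sigma)$ and with enlarging $H'$.

Now consider the Hochschild--Serre spectral sequence of \eqref{semidirect}. By Corollary \ref{stable range}, it has $E_2^{pq}=R^p\otimes S_\sigma^q$ for $p+q\leq2h-3$. In particular, it vanishes in odd total degrees $\leq 2h-3$. No non-zero differential can then enter or leave a term of total degree $\leq2h-3$. This gives the first claim, since $G(\sigma)$ is finite. Restriction is an isomorphism on these terms, which gives the second.
\end{proof}

\section{The perfect cone compactification}\label{stability}

We assemble the strata to prove the main theorem, together with its counterpart for homology. We then show that the range is optimal.

\subsection{Stability}

For $F=\IC$ or $F=\D$, set
\[
I(F)=R\otimes\bigoplus_\sigma\big(S_\sigma\otimes C_\sigma(F)\big)^{G(\sigma)},
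\]
with the sum over the isomorphism classes in $\mathscr P$. Thus $I=I(\IC)$. By Lemma \ref{rank}, only the finitely many cones of rank $\leq k/2$ contribute in degree $k$.

\begin{theorem}\label{main}
For $k<2g-2$, the restriction map $\IH^k(\Perf{g+1})\to\IH^k(\Perf g)$ is an isomorphism, and both groups are isomorphic to $I^k$.
\end{theorem}

\begin{theorem}\label{homology}
For $k<2g-2$, the Gysin map
\[
H_{(g+1)(g+2)-k}(\Perf{g+1})\longrightarrow H_{g(g+1)-k}(\Perf g)
\]
is an isomorphism, and both groups are isomorphic to $I(\D)^k$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{homology}]
Let $F$ be $\IC$ or $\D$, and let $\sigma\in\mathscr S_g$ have rank $r$. In the spectral sequence of Proposition \ref{spectral}, a non-zero term $E_2^{pq}$ has $q$ even and $q\geq2r$, by Lemmas \ref{basic} and \ref{rank}. If $p+q\leq2g-3$, then $p<2(g-r)-2$, so Proposition \ref{automorphisms} applies.

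Hence $E_2$ vanishes in odd total degrees $\leq2g-3$, and the spectral sequence degenerates in total degrees $\leq 2g-3$. For $k\leq 2g-3$ we obtain
\begin{equation}\label{stratum}
H^k(\beta_\sigma;i_\sigma^!F)\cong\Big(R\otimes\big(S_\sigma\otimes C_\sigma(F)\big)^{G(\sigma)}\Big)^k,
\end{equation}
and $s^*$ is an isomorphism onto this group from its analogue in genus $g+1$. The strata of $\Perf{g+1}$ which do not meet the image of $s$ belong to cones of rank $g+1$. By Lemma \ref{rank} and Proposition \ref{spectral}, they contribute nothing in degrees below $2g+2$.

Let $V_m\subseteq\Perf g$ be the open union of the strata of codimension $\leq m$, with $V_{-1}=\emptyset$. There are long exact sequences
\[
\cdots\to\bigoplus_{\dim\sigma=m}H^k(\beta_\sigma;i_\sigma^!F)\to H^k(V_m;F)\to H^k(V_{m-1};F)\to\cdots,
\]
natural in $F$ and compatible with $s^*$. By \eqref{stratum} and induction on $m$, we have $H^k(V_m;F)=0$ for odd $k\leq2g-3$. So for even $k\leq2g-4$, the sequences
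\begin{equation}\label{short}
0\to\bigoplus_{\dim\sigma=m}H^k(\beta_\sigma;i_\sigma^!F)\to H^k(V_m;F)\to H^k(V_{m-1};F)\to0
\end{equation}
are exact. A second induction on $m$ shows that $s^*$ is an isomorphism in these degrees, and that $H^k(\Perf g;F)$ is the sum of the groups \eqref{stratum}. Cones of rank greater than $g$ contribute nothing to $I(F)^k$, so this sum is $I(F)^k$.
\end{proof}

\begin{observation}
The proof applies unchanged to the open union of the strata in any class of perfect cones closed under faces and isomorphisms. One sums over that class and uses Borel--Moore homology. If the cones are simplicial, it computes ordinary cohomology. For example, the cohomology of the matroidal locus is stable for $k<2g-2$, which extends the range $k<g$ of \cite[Theorem 1.8]{GHT18}.
\end{observation}

\subsection{The stable range}

\begin{proposition}\label{sharp}
Let $g\geq2$.
\begin{enumerate}
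\item The iterated restriction map $\IH^{2g+2}(\Perf{m})\to\IH^{2g+2}(\Perf g)$ is not injective for large $m$.
\item If $\IH^{2g-2}(\Sat g)$ is not spanned by invariant forms, then the restriction map $\IH^{2g-2}(\Perf{g+1})\to\IH^{2g-2}(\Perf g)$ is not surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
The Hodge bundle extends to $\Perf m$. Its Chern class $\lambda_{g+1}$ is non-zero already on $\A_m$ when $m$ is large, so it has non-zero image in $\IH^{2g+2}(\Perf m)$. On $\Perf g$, the bundle pulls back to the sum of a bundle of rank $g$ and a trivial bundle. This proves (i).

For (ii), the decomposition theorem for $\Perf g\to\Sat g$ shows that the map $\IH^*(\Sat g)\to H^*(\A_g)$ factors through $\IH^*(\Perf g)$. By Proposition \ref{interior}, it is an isomorphism in degree $2g-2$. So $\IH^{2g-2}(\Perf g)$ surjects onto $H^{2g-2}(\A_g)$, and the latter is not spanned by polynomials in the $\lambda_i$. But a class coming from $\Perf{g+1}$ restricts to $\A_g$ through $H^{2g-2}(\A_{g+1})$, which is spanned by such polynomials by Corollary \ref{stable range}.
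\end{proof}

\begin{remark}\label{genus six}
The hypothesis of (ii) holds for $g=6$ by Taïbi's computation in \cite[Appendix]{HT18}, where the cusp form of weight $12$ contributes an additional class to $\IH^{10}(\Sat6)$.
\end{remark}

\section{Consequences: homology and the stable Betti numbers}\label{consequences}

We compare intersection cohomology with homology, describe the stable groups as a limit over $\mathscr P$, and estimate their dimensions.

\begin{corollary}\label{negative}
Let $k<2g-2$. The map \eqref{comparison} is surjective, and its kernel is isomorphic to the degree $k$ part of
\[
R\otimes\bigoplus_\sigma\big(S_\sigma\otimes C_\sigma^{<2\dim\sigma}\big)^{G(\sigma)}.
\]
It is an isomorphism if $k$ is odd or $k\leq10$, and it is not injective if $k\geq14$ is even.
\end{corollary}
\begin{proof}
By Proposition \ref{spectral}, the morphism $\IC\to\D$ is surjective on the $E_2$-terms. The spectral sequences degenerate in our range, so it is surjective on the groups \eqref{stratum}, with kernel the summand belonging to $\sigma$ in the statement. Applying the snake lemma inductively to \eqref{short} gives the first sentence.

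Only non-simplicial cones contribute to the kernel. They have dimension at least $10$ by \cite{DHS15}, so they contribute only in even degrees $\geq12$ by Lemma \ref{basic}. Finally, let $c\in C_\sigma^{14}$ be the invariant of Lemma \ref{D4}. Since $14<2\dim\sigma$, the element $\lambda_1^a\otimes1\otimes c$ gives a non-zero class in the kernel in degree $14+2a$ for every $a\geq0$.
\end{proof}

\begin{remark}\label{twelve}
The kernel in degree $12$ is the sum of the spaces $(C_\sigma^{12})^{G(\sigma)}$ over the non-simplicial cones. By Lemmas \ref{basic} and \ref{rank}, only cones of dimension $10$ or $11$ and rank at most $6$ can contribute. We have not enumerated these.
\end{remark}

Let $\mathscr L(\sigma)=\IH^*_{T_\sigma}(U_\sigma)$ be the equivariant intersection cohomology. A face $\tau$ of $\sigma$ determines an open subset $T_\sigma\times^{T_\tau}U_\tau\subseteq U_\sigma$, and restriction makes $\mathscr L$ a functor on $\mathscr P^{\mathrm{op}}$.

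\begin{corollary}\label{limit}
For $k<2g-2$, the group $\IH^k(\Perf g)$ is isomorphic to the degree $k$ part of $R\otimes\lim_{\mathscr P^{\mathrm{op}}}\mathscr L$, the limit being taken degreewise.
\end{corollary}
\begin{proof}
By \cite{BBFK}, the equivariant intersection cohomology of a toric variety is concentrated in even degrees and forms a flabby sheaf on the fan. The long exact sequence of the point $o\in U_\sigma$ therefore gives an exact sequence of representations of $G(\sigma)$
\[
0\to S_\sigma\otimes C_\sigma\to\mathscr L(\sigma)\to\lim_{\tau\subsetneq\sigma}\mathscr L(\tau)\to0 .
\]
Here the equivariant cohomology supported at $o$ is $H^*(BT_\sigma)\otimes C_\sigma$ because both factors are even. The sequence stays exact on taking invariants. So the limit over the cones of dimension $\leq m$ surjects onto the limit over those of dimension $<m$, with kernel $\bigoplus_{\dim\sigma=m}(S_\sigma\otimes C_\sigma)^{G(\sigma)}$. In a fixed degree this kernel vanishes for large $m$. Now apply Theorem \ref{main}.
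\end{proof}

The last corollary comes down to counting perfect cones by dimension. For the related problem of counting perfect forms of a given rank, bounds of the same shape are due to van Woerden (\cite{vW20}) and Moshchevitin (\cite{Mos26}). Our lower bound is the classical averaging argument over congruence lattices.

\begin{corollary}\label{growth}
As $d\to\infty$, we have $\log\dim I^{2d}=\Theta(d^2\log d)$.
\end{corollary}
\begin{proof}
Every perfect cone of dimension $d$ contributes the invariant line $C_\sigma^{2d}$ to $I^{2d}$. To produce many such cones, put $B=(d/8\pi e)^{d/2}$ and, for $d$ large, choose a prime $q$ with $B/4\leq q\leq B/2$. For $u\in(\Z/q)^d$, let $E_u=\Z^d+\Z\,u/q$ with the Euclidean form. Call $u$ \textit{good} if no non-zero scalar times $u$ is the reduction of a vector $x\in\Z^d$ with $|x|\leq q$.

There are at most $(2\pi e/d)^{d/2}(2q)^d=q^d/B$ such vectors $x$, by comparison with the volume of a ball of radius $2q$. So at least $q^d/2$ of the $u$ are good. For good $u$, the minimal vectors of $E_u$ are exactly the standard vectors $\pm e_i$, and they define a perfect cone of dimension $d$. Each lattice arises from at most $q$ choices of $u$, and an isomorphism between two of these cones is a signed permutation of the $e_i$. Hence
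\[
\dim I^{2d}\geq\frac{q^{d-1}}{2^{d+1}\,d!}=\exp\big(\tfrac12d^2\log d-O(d^2)\big).
\]

For the upper bound, a non-zero cone $(E,\sigma)$ contributing to $I^{2d}$ has rank $r\leq d$ and dimension $m<2d$. Its contribution has dimension at most $\exp(O(d^2))$ by Lemma \ref{rank}. It remains to count these cones.

Among the minimal vectors defining $\sigma$, choose $r$ independent ones spanning a sublattice of the largest possible index $\iota$, and identify this sublattice with $\Z^r$. Hadamard's inequality and the bound $\gamma_r\leq r$ on Hermite's constant give $\iota\leq r^{r/2}$. By Cramer's rule and maximality, all minimal vectors lie in the cube $[-1,1]^r$, which contains at most $3^r\iota$ points of $E$. Using Hermite normal forms, there are at most $\iota^{2r}$ lattices $E$ containing $\Z^r$ with index $\iota$.

The cone $\sigma$ is determined by $E$ and $m$ linearly independent generators, since their sum lies in its relative interior. For given $r,m,\iota$ there are thus at most $\iota^{2r}(3^r\iota)^m$ cones. Summing over $r,m,\iota$ gives $\exp(O(d^2\log d))$.
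\end{proof}

\appendix

\section{The stable range for the symplectic group}\label{appendix}

We show that the cohomology of $\Sp_{2h}(\Z)$ with algebraic coefficients is stable in degrees below $2h-2$. We make no claim of originality here. The essential input is due to Taïbi, and low degree results on the cohomology of $\A_h$ are also obtained in \cite{CPT26}.

Throughout, $V$ is an irreducible algebraic representation of $\Sp_{2h}$, viewed as a local system on $\A_h$. We write $c_r=rh-r(r-1)/2$ for the codimension of $\A_{h-r}$ in $\Sat h$.

\subsection{The Satake compactification}

\begin{theorem}[{\cite{Bor81,Hai97}, see \cite[Theorem 3.1]{GHT18}}]\label{Borel}
For $j<h$, the group $H^j(\Sp_{2h}(\Z);V)$ is $R^j$ if $V$ is trivial and zero otherwise.
\end{theorem}

Intersection cohomology of $\Sat h$ is $L^2$-cohomology of $\A_h$, compatibly with the maps to $H^*(\A_h;V)$ (\cite{Loo88,SS90}). For trivial $V$ it therefore contains the $\Sp_{2h}(\R)$-invariant forms. These are the polynomials in the Chern forms of the Hodge bundle, and they form a copy of $R^j$ in each degree $j\leq2h$.

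\begin{theorem}[{Taïbi, \cite[Appendix]{HT18}}]\label{Taibi}
For $j<2h-2$, the group $\IH^j(\Sat h;V)$ is the space of invariant forms if $V$ is trivial, and is zero otherwise.
\end{theorem}

Taïbi uses Arthur's classification. We record a derivation from older results.

\begin{proof}
For $h\leq2$ the claim follows from Theorem \ref{Borel}, since intersection cohomology agrees with $H^j(\A_h;V)$ for $j<c_1=h$. Let $h\geq3$.

By \cite{BC83}, the $L^2$-cohomology is the sum of the groups $H^*(\mathfrak g,K;\pi\otimes V)$, where $\pi$ runs through the discrete spectrum of $\Sp_{2h}(\Z)\backslash\Sp_{2h}(\R)$. The trivial representation contributes the invariant forms if $V$ is trivial, and nothing otherwise. By \cite{VZ84}, any other contributing $\pi$ is attached to a Levi subgroup
\[
\Sp_{2(h-r)}(\R)\times\prod_iU(p_i,q_i),\qquad r=\sum_i(p_i+q_i)\geq1,
\]
and its cohomology starts in degree $c_r-\sum p_iq_i\geq c_r-\lfloor r^2/4\rfloor$.

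For $2\leq r\leq h$, this is at least $2h-2$. Indeed, for $h=3$ one checks $r=2,3$ directly. For $h\geq4$, the concave function $c_r-r^2/4$ is at least $2h-2$ at both $r=2$ and $r=h$.

For $r=1$, either $\pi$ or its complex conjugate is a lowest weight module, and gives a non-zero holomorphic Siegel modular form of full level whose weight has the form $(a,1,\ldots,1)$. As $1<h/2$, such a form is singular of rank $2$ (\cite{Wei83}). It is then a linear combination of theta series, with harmonic coefficients, of positive definite even unimodular lattices of rank $2$ (\cite{Fre80}). There are no such lattices.
\end{proof}

\subsection{The interior}

\begin{proposition}\label{interior}
For $h\geq2$ and $j\leq2h-2$, the map $\IH^j(\Sat h;V)\to H^j(\A_h;V)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $i_r$ be the inclusion of $\A_{h-r}$. It suffices to show that $H^j(\A_{h-r};i_r^!\IC(V))=0$ for all $r\geq1$ and $j\leq2h-1$. By the cosupport axiom, $i_r^!\IC(V)$ is concentrated in degrees $>c_r$. This settles the case $r\geq2$, where $c_r\geq2h-1$.

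Let $r=1$. The stabiliser of the boundary component is $W\rtimes(\Sp_{2h-2}(\Z)\times\{\pm1\})$, where $W$ is a Heisenberg group with Lie algebra $\mathfrak w$ of dimension $2h-1$. Near the stratum, $\IC(V)$ is the truncation to degrees $<h$ of the derived direct image of $V$. That direct image has cohomology sheaves given by $H^q(W;V)=H^q(\mathfrak w;V)$. So the group in question is built from subquotients of
\[
H^p\big(\Sp_{2h-2}(\Z);H^q(\mathfrak w;V)\big),\qquad h\leq q\leq 2h-1,\quad p+q+1=j .
\]

Let $(\mu_1,\ldots,\mu_h)$ be the highest weight of $V$, and write $q=2h-l$ with $1\leq l\leq h$. By Kostant's theorem (\cite{Kos61}), $H^q(\mathfrak w;V)$ is the irreducible representation of $\Sp_{2h-2}$ with highest weight
\[
(\mu_1+1,\ldots,\mu_{l-1}+1,\mu_{l+1},\ldots,\mu_h).
\]
If $l=1$, then $j\geq q+1=2h$. If $l\geq2$, the representation is non-trivial, so a non-zero term has $p\geq h-1$ by Theorem \ref{Borel}. Then $j\geq(h-1)+h+1=2h$ as well.
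\end{proof}

Combining Theorem \ref{Taibi} and Proposition \ref{interior} with complete reducibility gives the form used in Section \ref{tools}.

\begin{corollary}\label{stable range}
For every algebraic representation $V'$ of $\Sp_{2h}$ and every $j<2h-2$, the natural map $R^j\otimes(V')^{\Sp_{2h}}\to H^j(\Sp_{2h}(\Z);V')$ is an isomorphism.
\end{corollary}

\end{document}
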